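\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prl]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MPl}{M_{\rm Pl}}

\begin{document}

\title{Bottom and neutrino Yukawa couplings from asymptotically safe quantum gravity with three generations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the most predictive fixed point that asymptotically safe gravity can induce in the gauge-Yukawa sector of the Standard Model with three right-handed neutrinos, given the charged-fermion data. We work at one loop, with an interacting hypercharge and two flavor-blind gravitational parameters $f_g$, $f_y$. Quark masses and CP violation exclude the known top-bottom fixed point. Its place is taken by one at which the bottom and all three neutrinos interact, with $y_\nu^2-y_b^2=\frac29g_Y^2$, and which has eleven irrelevant directions instead of three. We prove that it connects to the Planck-scale values of all charged-fermion Yukawa couplings and CKM parameters, and that no other fixed point doing so is as predictive. It requires $f_y/f_g$ to lie within $4\%$ of $3/82$ and yields three nearly equal neutrino Yukawa couplings between $0.14$ and $0.23$, corresponding to a seesaw scale of order $10^{13}$ GeV.
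\end{abstract}

\maketitle

Most free parameters of the Standard Model (SM) reside in its Yukawa matrices. Asymptotically safe gravity \cite{AS} could fix some of them, because every irrelevant direction of an ultraviolet (UV) fixed point imposes a relation at low energies. Eichhorn and Held \cite{EH} found a fixed point of the third generation with
\begin{equation}
y_{t*}^2-y_{b*}^2=\tfrac13g_{Y*}^2. \label{EH}
\end{equation}
It determines three couplings from two gravitational parameters and gives a top mass of $178$ GeV at one loop. They identified the lighter quarks and their mixing as a critical test.

Later work indicates that this test fails. The down and strange Yukawa couplings are irrelevant at zero \cite{KPS}, and the interacting three-generation fixed points studied in \cite{Alk} miss the measured values. A realistic trajectory was found numerically in \cite{EGH}, see also \cite{Buc,Rev}. It passes through an intermediate top-dominated regime, but the bottom is the only interacting Yukawa coupling at its UV fixed point. Fixed points of the mixing angles are treated in \cite{Dol}. In the lepton sector, an interacting neutrino Yukawa coupling is known to tie the seesaw scale to the gravitational parameters \cite{KPS,CKS}, and UV completeness bounds that scale from above \cite{dB}.

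Here we find the largest number of irrelevant directions compatible with the flavor data, and construct a trajectory that attains it. We keep the full complex Yukawa matrices and the running non-Abelian couplings. The top Yukawa coupling is relevant at the resulting fixed point, unlike in \cite{EH}, and we show that the data make this unavoidable. We first classify the fixed points and then follow the flow to the Planck scale and below.

\emph{Flow equations:}
As in \cite{EH}, gravity adds $-f_gg$ and $-f_yY$ to the one-loop gauge and Yukawa beta functions \cite{RGE}, with constant $f_g>0$ and $f_y$ at scales $k>\MPl$. Throughout, the hypercharge coupling sits at its interacting fixed point $g_*^2=96\pi^2f_g/41$ \cite{U1}.

We measure the Yukawa matrices $Y_i$, $i=u,d,\nu,e$, in units of $g_*$ and denote $X_i=Y_iY_i^\dagger$ by $U,D,N,E$. A prime is a derivative with respect to $\tau=g_*^2\ln(k/\MPl)/(8\pi^2)$. Then
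\begin{align}
Y_i'&=\tfrac12\Gamma_iY_i, \label{flow}\\
\Gamma_{u,d}&=\pm\tfrac32(U-D)+T-a_{u,d}-\gamma_Q,\nonumber\\
\Gamma_{\nu,e}&=\pm\tfrac32(N-E)+T-a_{\nu,e}-\gamma_L,\nonumber
\end{align}
where $T=\sum_ic_i\tr X_i$ with $c_i=(3,3,1,1)$, and
\begin{equation}
a_i=\left(a+1,\,a,\,a+\tfrac13,\,a+\tfrac{10}3\right),\quad
a=\frac5{12}+\frac{41f_y}{6f_g}.
\end{equation}
The terms $\gamma_L=9g_2^2/(4g_*^2)$ and $\gamma_Q=\gamma_L+8g_3^2/g_*^2$ decay exponentially in $\tau$. The flow preserves the rank of each $Y_i$. We call a trajectory UV complete if it is bounded for $\tau\geq0$. Derivatives of ordered eigenvalues and of maxima are understood almost everywhere.

\emph{Ultraviolet fixed points:}
The one-loop flow is a gradient flow \cite{Grad}. Explicitly,
\[
V=\tfrac94\tr(U-D)^2+\tfrac34\tr(N-E)^2+\tfrac12T^2-\sum_ic_ia_i\tr X_i
\]
obeys $V'=\sum_ic_i\|\Gamma_iY_i\|^2+O(\gamma_Q)$ on a bounded trajectory. The sum is therefore integrable. Being uniformly continuous, it tends to zero. Hence every UV limit point solves $\Gamma_iY_i=0$ with $\gamma_{Q,L}=0$.

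Set $p_i=a_i-T$. At a fixed point, the Hermitian matrix $U-D$ equals $\frac23p_u$ on the range of $Y_u$ and $-\frac23p_d$ on the range of $Y_d$. If these numbers coincide, then
\begin{equation}
T=a+\tfrac12,\qquad U-D=\tfrac13\Pi, \label{aligned}
\end{equation}
where $\Pi$ projects onto the sum of the two ranges. This is the matrix form of Eq.~\eqref{EH}. Its leptonic analogue has $T=a+\frac{11}6$. In all other cases the ranges are orthogonal in both sectors, so that
\begin{equation}
X_i=\tfrac23p_i\Pi_i,\qquad \Pi_u\Pi_d=0=\Pi_\nu\Pi_e, \label{orth}
\end{equation}
with $\Pi_i$ the projector onto the range of $X_i$. In terms of the ranks $r_i$ of the $X_i$, the definition of $T$ gives
\begin{equation}
p_d=\frac{a-2r_u-\frac29r_\nu-\frac{20}9r_e}{1+2r_u+2r_d+\frac23(r_\nu+r_e)}. \label{pd}
\end{equation}
Thus $T$ takes finitely many values at fixed points. The set of limit points is connected, so $T\to T_*$ on every UV-complete trajectory.

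\emph{Selection by quark masses and CP violation:}
Massive quarks and a nonzero Jarlskog invariant \cite{Jar} mean
\begin{equation}
\det U\,\det D\,\det[U,D]\neq0. \label{CP}
\end{equation}
Every UV-complete trajectory with this property approaches, up to flavor rotations, a fixed point of the form \eqref{orth} with
\begin{equation}
r_u\leq1,\qquad r_d\leq1,\qquad p_d\geq0. \label{select}
\end{equation}
We prove this in three steps.

First, $K=[U,D]$ obeys
\[
K'=\tfrac34\{U+D,K\}+(2T-2a-1-2\gamma_Q)K,
\]
so that, cf.~\cite{ADG},
\[
(\ln|\det K|)'=\tfrac32\tr(U+D)+6\left(T-a-\tfrac12-\gamma_Q\right).
\]
Since $\det K$ is bounded, $T_*\leq a+\frac12$. In case of equality, the rank of $\Pi$ in Eq.~\eqref{aligned} is constant on the limit set. It must vanish, as $\det K$ would otherwise grow exponentially. Only Eq.~\eqref{orth} remains.

Second, suppose $r_u\geq2$. Because $\Gamma_u+\Gamma_d$ is a multiple of the identity, $C=Y_d^\dagger Y_u$ changes only by a scalar factor. This property also underlies the invariants of \cite{HKS}. Choose a constant right-handed basis in which $C^\dagger C$ is diagonal. The matrix $A=Y_u^\dagger Y_u$, with eigenvalues $u_1\geq u_2\geq u_3$, obeys
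\[
A'=\tfrac32(A^2-C^\dagger C)+\alpha A,\qquad \alpha=T-a_u-\gamma_Q.
\]
Along some sequence $\tau_j\to\infty$, it tends to $\frac23p_u\mathbf 1-\psi\psi^\dagger$ for a vector $\psi$. A constant diagonal rephasing makes $\psi$ real and leaves $C^\dagger C$ unchanged. Writing ${\rm Im}\,A_{jk}=\epsilon_{jkl}b_l$, we find
\[
b'=\left[\tfrac32(\tr A-{\rm Re}\,A)+\alpha\right]b.
\]
If $b\neq0$, then
\[
(\ln|b|)'\geq\tfrac32(u_2+u_3)+\alpha\geq(\ln u_2)'.
\]
So $|b|/u_2$ cannot decrease, although it tends to zero along $\tau_j$. Hence $b=0$ and $A$ is real. By polar decomposition, $U$ and $D$ are simultaneously unitarily equivalent to the real matrices $A$ and $A^{-1/2}C^\dagger CA^{-1/2}$. Their commutator is an antisymmetric $3\times3$ matrix, so $\det K=0$, contrary to Eq.~\eqref{CP}. Exchanging $u$ and $d$ excludes $r_d\geq2$.

Third, suppose $T_*>a$. Then $D\to0$ and $\lim\tr U<\frac23$. It follows that $(\ln\det U^{-1}D)'=3-3\tr(U-D)$ eventually exceeds one, and $\phi=\tr(U^{-1}D)$ diverges. Moreover,
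\begin{align*}
\phi'&=\phi-3\tr D+3\tr(U^{-1}D^2),\\
(\ln u_3)'&\geq T-a-1-\gamma_Q-\tfrac32\tr D.
\end{align*}
Therefore $\liminf\,(\ln u_3\phi)'\geq T_*-a>0$. This contradicts $u_3\phi\leq\tr D$ and proves Eq.~\eqref{select}.

\emph{Counting irrelevant directions:}
We linearize $X_i'=\frac12\{\Gamma_i,X_i\}$ about Eq.~\eqref{orth} with $p_d\geq0$. Positive eigenvalues are irrelevant. Split quark flavor space into the range of $U$, the range of $D$ and their complement. On these subspaces,
\[
\Gamma_u=-(0,\,p_u+p_d,\,p_u),\quad \Gamma_d=-(p_u+p_d,\,0,\,p_d).
\]
The off-diagonal blocks give zero modes, which are flavor rotations, and the eigenvalues $-\frac12(p_u+p_d)$, $-\frac12p_u-p_d$ and $-\frac12p_d-p_u$. Diagonal blocks of $\delta X_i$ outside the range of $X_i$ give the non-positive entries of $\Gamma_i$. The leptons behave in the same way.

On the range of $X_i$, the $r_i^2-1$ traceless perturbations have eigenvalue $p_i>0$. The perturbations proportional to $\Pi_i$ mix through $p_i(\delta_{ij}+\frac23c_jr_j)$, which is similar to a positive-definite matrix. Including $g_Y$, the number of irrelevant directions is
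\begin{equation}
1+r_u^2+r_d^2+r_\nu^2+r_e^2. \label{count}
\end{equation}
The UV fixed point of \cite{EGH} has two in this counting.

Now take $r_d=1$, $r_\nu=3$ and $r_u=r_e=0$, and define
\begin{equation}
\delta=a-\tfrac23,\qquad\text{i.e.,}\qquad \frac{f_y}{f_g}=\frac3{82}(1+4\delta).
\end{equation}
For $\delta>0$, Eqs.~\eqref{orth} and \eqref{pd} give our central fixed point,
\begin{equation}
y_{b*}^2=\tfrac2{15}\,\delta\,g_*^2,\qquad
y_{\nu_j*}^2-y_{b*}^2=\tfrac29\,g_*^2, \label{star}
\end{equation}
for $j=1,2,3$. It has eleven irrelevant directions. The splitting comes from unequal hypercharges, by the mechanism of \cite{EH}, which here acts between quarks and leptons through the Higgs anomalous dimension. Since $p_d=\delta/5>0$, the down and strange Yukawa couplings are relevant. An analogue of the threshold $\delta=0$ for a single neutrino appears in \cite{KPS}.

\emph{Matching at the Planck scale:}
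Three-loop SM running \cite{But} gives, at $\MPl$,
\begin{equation}
g_*=0.4767,\quad g_2=0.5055,\quad g_3=0.4873, \label{gauge}
\end{equation}
as well as $y_t=0.3825+0.0051\,(M_t/{\rm GeV}-173.34)$, $y_b\approx0.005$ and $y_\tau\approx0.009$. We adopt Eq.~\eqref{gauge} and admit all $U,D,E$ at $\tau=0$ that obey Eq.~\eqref{CP} and
\begin{gather}
0.375^2\leq g_*^2\tr U\leq0.388^2,\nonumber\\
\tr D\leq1.6\times10^{-4},\qquad \tr E\leq5\times10^{-4}. \label{data}
\end{gather}
The second line allows $y_b$ up to $0.006$ and $y_\tau$ up to $0.0106$. For any such data we prove the following.

(A) There exist $f_y$ and $N(0)$ for which the trajectory emanates from the fixed point \eqref{star}.

(B) For any $f_y$ and $N(0)$, a UV-complete trajectory has $r_u=r_e=0$ and $r_d\leq1$. Its fixed point thus has at most eleven irrelevant directions, with equality only for Eq.~\eqref{star}.

(C) Every trajectory as in (A) has $0<\delta<0.01$ and
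\begin{equation}
0.14<y_{\nu_j}(\MPl)<0.23, \label{ynu}
\end{equation}
and the three $y_{\nu_j}^2(\MPl)$ agree to within $0.3\%$.

\emph{Bounds on the transplanckian flow:}
Solving the gauge equations gives $\gamma_{Q,L}=-(\ln H_{Q,L})'$, where
\[
H_L=(1-\kappa_2\sigma)^{-27/38},\quad H_Q=H_L\,(1-\kappa_3\sigma)^{-8/7}
\]
and $\sigma=e^{-41\tau/6}$. Equation~\eqref{gauge} fixes $\kappa_2=19g_2^2/(19g_2^2+41g_*^2)=0.3426$ and $\kappa_3=42g_3^2/(42g_3^2+41g_*^2)=0.5170$. At $\tau=0$ this gives $H_L=1.347$ and $H_Q=3.095$.

The series $H_L=1+0.2434\,\sigma+\dots$ and $H_Q=1+0.8343\,\sigma+0.5425\,\sigma^2+\dots$ have positive coefficients. Each remainder is thus at most its value at $\sigma=1$ times the next power of $\sigma$. With $q=e^{-0.98\tau}$, we obtain
\begin{equation}
\int_0^\infty\!(H_L-1)\,d\tau<0.044,\quad \int_0^\infty\!(H_Q-1)\,q\,d\tau<0.178. \label{H}
\end{equation}

Let $\lambda=1+\delta\geq1$ and introduce
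\begin{gather*}
x=\tr U,\quad z=\tr D,\quad \ell=\tr E,\quad n=\tfrac13\tr N,\\
\hat x=x/H_Q,\quad \hat n=n/H_L,\quad W=\hat n+\tfrac13\hat x.
\end{gather*}
The data imply $0.199<\hat x(0)<0.2141$. Positive $3\times3$ matrices obey $\frac13(\tr X)^2\leq\tr X^2\leq(\tr X)^2$ and $0\leq\tr X\tilde X\leq\tr X\tr\tilde X$. For arbitrary mixing, Eq.~\eqref{flow} therefore yields
\begin{align}
(\ln\hat x)'&\geq\tfrac72x+3n-\lambda-\tfrac23, \label{xlo}\\
(\ln\hat x)'&\leq\tfrac92x+3n+3z+\ell-\lambda-\tfrac23, \label{xup}\\
(\ln\hat n)'&\geq\tfrac92n+3x+3z-\tfrac12\ell-\lambda, \label{nlo}\\
(\ln z)'&\leq\tfrac92z+3x+3n+\ell-\lambda+\tfrac13-\gamma_Q, \label{zup}\\
(\ln\ell)'&\leq\tfrac52\ell+3x+3n+3z-\lambda-3-\gamma_L. \label{lup}
\end{align}
For $N>0$, let $s$ be the logarithm of the ratio of its largest to its smallest eigenvalue. Then also
\begin{equation}
s'\geq-\tfrac32\ell. \label{spread}
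\end{equation}

We first identify a region that no UV-complete trajectory can enter. Equations~\eqref{nlo} and \eqref{lup} give $(\ln\ell/n)'\leq3\ell-\frac32n-3$. Once $\ell\leq n/50$, the ratio $\ell/n$ hence falls at least as fast as $e^{-3\tau}$. From then on, Eqs.~\eqref{xlo} and \eqref{nlo} imply
\begin{align}
W'&\geq4.49\,\hat n^2+4\hat n\hat x+\tfrac76\hat x^2-\lambda W-\tfrac29\hat x\nonumber\\
&\geq W(4.49\,W-\lambda)+\hat x\left(W-\tfrac29\right). \label{Wp}
\end{align}
Since $4.49\times0.225>1$, a trajectory is unbounded if at some scale
\begin{equation}
\ell\leq n/50\quad\text{and}\quad W\geq0.225\,\lambda. \label{escape}
\end{equation}

Next, suppose that on an interval $[0,L]$
\begin{equation}
W\leq0.225\,\lambda,\qquad z\leq0.003. \label{box}
\end{equation}
With $P=0.035+0.787\,q$, we claim that on this interval
\begin{gather}
\hat x\leq0.2206\,q/P<0.27,\qquad e^{3\int_0^\tau x}\leq P^{-6/7}, \label{xb}\\
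\ell\leq\ell(0)\,e^{-\tau/2}, \label{lb}\\
z\leq0.0012\,\exp\int_0^\tau\left(\tfrac52z-\tfrac13\delta\right). \label{zb}
\end{gather}
Because $0.675H_L<1$, Eq.~\eqref{box} gives
\[
3n-\lambda\leq0.675H_L-1-\hat x<-0.08.
\]
As long as $\ell\leq10^{-3}$, Eq.~\eqref{xup} becomes
\[
(\ln\hat x)'\leq\left(\tfrac92H_Q-1\right)\hat x+0.675\,(H_L-1)-0.98.
\]
Set $m=\int_0^\tau(\frac92H_Q-1)\hat x$. By Eq.~\eqref{H}, $\hat x\leq0.2206\,q\,e^m$. Inserting this into $(e^{-m})'$ and integrating,
\[
e^{-m}\geq1-0.2206\left[\tfrac{3.5}{0.98}(1-q)+4.5\times0.178\right]\geq P.
\]
As $m\geq\frac72\int_0^\tau x$, Eq.~\eqref{xb} follows. It gives $3x<2.52$, so Eq.~\eqref{lup} yields $(\ln\ell)'<-\frac12$. Thus $\ell$ never reaches $10^{-3}$, and Eq.~\eqref{lb} holds.

For Eq.~\eqref{zb}, consider $w=z/\max(\hat n,0.16\lambda)^{2/3}$. Where $\hat n>0.16\lambda$, we subtract $\frac23$ of Eq.~\eqref{nlo} from Eq.~\eqref{zup}. Elsewhere, we insert $3n\leq0.648\lambda$ and $z\leq0.003$ into Eq.~\eqref{zup}. In both cases,
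\[
(\ln w)'\leq\tfrac52z-\tfrac13\delta+3x-\gamma_Q+\tfrac43\ell.
\]
Since $H_Q\leq1+2.1q\leq(P/0.035)^{6/7}$, we have
\[
e^{\int_0^\tau(3x-\gamma_Q)}\leq0.035^{-6/7}/3.09<5.73.
\]
The $\ell$ term contributes a factor below $1.002$. The denominator of $w$ varies by at most $(0.225/0.16)^{2/3}<1.26$. The product of these three factors with $z(0)$ is below $0.0012$, which proves Eq.~\eqref{zb}.

Equation~\eqref{zb} has two consequences:
\begin{align}
z&\leq0.0012\,e^{0.75}<0.0026&&\text{for }\tau\leq100, \label{early}\\
z&\leq0.0012\,e^{-\tau/3000}&&\text{for }\delta\geq0.01. \label{large}
\end{align}
For the second, note that the integral in Eq.~\eqref{zb} starts at zero and has slope at most $-1/3000$ whenever it is non-positive.

\emph{Constructing the trajectory:}
To prove (A), we impose ten conditions at a finite scale $\tau=L$,
\begin{equation}
N=H_L\left(\tfrac29-\tfrac13\hat x\right)\mathbf 1,\qquad z=\tfrac2{15}\delta, \label{bvp}
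\end{equation}
on the ten real unknowns $N(0)$ and $\delta$.

We use the homotopy invariance of the Brouwer degree \cite{LS}. Let $\Omega\subset\mathbb R^{10}\times[0,L_{\max}]$ be bounded and relatively open, and let $\Phi:\bar\Omega\to\mathbb R^{10}$ be continuous with no zeros on the relative boundary. Then the degree of $\Phi(\cdot,L)$ on the slice at $L$ does not depend on $L$. If it is nonzero, every slice contains a zero.

Let $\Omega$ consist of those $(N(0),\delta,L)$ with $N(0)>0$ and $0<\delta<0.01$ whose solution exists and obeys Eq.~\eqref{box} strictly on $[0,L]$. Let $\Phi$ be the difference of the two sides of Eq.~\eqref{bvp}. The bounds above are uniform, so $\Phi$ extends continuously to $\bar\Omega$. At $L=0$ it is an invertible affine map whose zero lies in $\Omega$, so its degree is nonzero. It remains to show that every zero in $\bar\Omega$ satisfies all the inequalities strictly.

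By Eq.~\eqref{xb}, $N(L)>0$, and hence $N(0)>0$. We have $\delta>0$ because $z(L)>0$. The value $\delta=0.01$ would require $z(L)>0.0013$, contrary to Eq.~\eqref{large}. At the endpoint, $W=\frac29<0.225$. If $W=0.225\lambda$ at an earlier scale, then $n\geq0.135>50\,\ell$ there. Equation~\eqref{Wp} then gives $W'>0$, which violates Eq.~\eqref{box}.

For $\tau\leq100$, the strict bound on $z$ is Eq.~\eqref{early}. Now let $\tau\geq100$. Equations~\eqref{spread} and \eqref{lb} with $s(L)=0$ give $s\leq3\ell(0)e^{-\tau/2}$. The terms involving $x$, $\ell$, $s$, $\gamma_{Q,L}$ and $H_{Q,L}-1$ are thus exponentially small, and
\begin{align*}
(\ln\hat n)'&=\tfrac92\hat n+3z-\lambda+\epsilon_1,\\
(\ln z\hat n^{-2/3})'&=\left(1+\tfrac32z^{-2}\tr D^2\right)z-\tfrac13\delta+\epsilon_2,
\end{align*}
with $|\epsilon_{1,2}|<10^{-20}e^{(100-\tau)/2}$. The first right-hand side is negative for $\hat n\leq0.22$, whereas $\hat n(L)>0.22$. Hence $0.22<\hat n<0.2273$ on $[100,L]$.

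The function $\tilde w=z\hat n^{-2/3}\exp(-\int_{100}^\tau\epsilon_2)$ therefore obeys
\[
(\ln\tilde w)'=c(\tau)\,\tilde w-\tfrac13\delta,\qquad \tfrac12<c(\tau)<1.
\]
Outside $[\frac13,\frac23]$, the ratio $\tilde w/\delta$ moves away from this interval. Its final value is $0.363$, so it lies inside throughout. This yields
\begin{equation}
\delta/9\leq z\leq\delta/4\quad\text{on }[100,L], \label{late}
\end{equation}
and in particular $z<0.003$. Equation~\eqref{bvp} thus has a solution for every $L$.

Let $L\to\infty$ along a sequence for which $N(0)$ and $\delta$ converge. The limiting trajectory obeys the non-strict bounds for all $\tau$ and is UV complete. Equation~\eqref{late} gives $\delta\geq4z(100)>0$ and keeps $z$ away from zero. Furthermore $x,\ell,s\to0$, while $\hat n\geq0.22$ at large $\tau$. Hence $r_u=r_e=0$, $r_\nu=3$ and $r_d\geq1$. Equation~\eqref{select} forces $r_d=1$, which proves (A).

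The proof also covers data that depend continuously on $N(0)$ within Eqs.~\eqref{CP} and \eqref{data}. A further homotopy, which evaluates them at $tN(0)$ with $0\leq t\leq1$, removes that dependence without affecting any bound.

\emph{Varying the gravitational parameter:}
Consider any UV-complete trajectory with our data and $\delta\geq0$. As long as $z\leq0.003$, it obeys $W<0.225\lambda$. Indeed, at a first violation we would have $\hat x<0.27$ and $\ell\leq5\times10^{-4}$, so Eq.~\eqref{escape} would hold. By Eq.~\eqref{early}, all our bounds therefore apply on $[0,100]$. For $\delta\geq0.01$, Eq.~\eqref{large} extends them to all $\tau$, and $U,D,E\to0$.

According to Eqs.~\eqref{pd} and \eqref{select}, $r_u\geq1$ or $r_e\geq1$ requires $a\geq2$, that is, $\delta\geq\frac43$. But then $U$ and $E$ vanish in the UV. This contradiction proves (B).

Now let the trajectory emanate from Eq.~\eqref{star}. Since $D$ does not tend to zero, $0<\delta<0.01$. The bound on $W(0)$ then gives $\hat n(0)<0.161$.

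For a lower bound, let $\rho$ be the largest eigenvalue of $N/H_L$. If $\rho(100)\leq0.2$, then $T<0.62$ there, and $\rho,x,z,\ell$ all decrease from then on. This is incompatible with Eq.~\eqref{star}, so $\rho(100)>0.2$. On $[0,100]$ we have $(\ln\rho)'\leq\frac92H_L\rho+3x-0.98$, which is a linear inequality for $1/\rho$. Integrating it with Eqs.~\eqref{H} and \eqref{xb},
\begin{align*}
\frac1{\rho(0)}&\leq90\,e^{-98}+\frac92\int_0^\infty H_L\,q\,P^{-6/7}d\tau\\
&\leq90\,e^{-98}+\frac92\left[\frac{7\,(0.822^{\frac17}-0.035^{\frac17})}{0.98\times0.787}+\frac{0.044}{0.822^{\frac67}}\right]\\
&<14.7.
\end{align*}
Thus $n(0)>0.03$ and $\ell(0)/n(0)<0.017$, so $\ell\leq n/50$ at all scales. Avoiding Eq.~\eqref{escape} requires $n<0.31$ throughout, whence $\ell<0.0053\,e^{-3\tau}$. Since $s\to0$, Eq.~\eqref{spread} gives $s(0)<0.0027$. Multiplying the bounds on $\rho(0)$ and $\hat n(0)$ by $g_*^2H_L$, we obtain $0.0207<y_{\nu_j}^2(\MPl)<0.0495$. This proves (C).

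\emph{Physics below the Planck scale:}
The hypercharge coupling fixes $f_g=9.83\times10^{-3}$. The small bottom mass then confines $f_y$ to $(3.59$--$3.75)\times10^{-4}$. As in \cite{EH}, a light bottom requires $f_y$ to lie close to a critical value. The other nine conditions constrain the Hermitian matrix $N$.

The Majorana mass matrix $M$ of the right-handed neutrinos is a relevant parameter \cite{dB}, and it does not enter Eq.~\eqref{flow}. Since $Y_\nu$ is invertible, a choice of $M$ reproduces any invertible light-neutrino mass matrix through the type-I seesaw, including the observed lepton mixing. By (C), $Y_\nu$ is nearly proportional to a unitary matrix. Heavy and light masses are therefore paired as
\begin{equation}
M_j\simeq\frac{y_\nu^2v^2}{2m_j}=(1.2\text{--}3.2)\times10^{13}\,{\rm GeV}\times\frac{0.05\,{\rm eV}}{m_j}, \label{seesaw}
\end{equation}
with $v=246$ GeV. This is a tree-level estimate, which omits the running of the neutrino parameters below $\MPl$. All $M_j$ lie below $\MPl$ for $m_j\gtrsim10^{-6}$ eV.

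At leading logarithmic order, the neutrinos raise $y_t(\MPl)$ by the fraction $\sum_jy_\nu^2\ln(\MPl/M_j)/(16\pi^2)\lesssim1.4\%$. For $M_t=172.5$ GeV, this moves it from $0.378$ to at most $0.384$, within the window \eqref{data}.

\emph{Three consequences:}

\emph{1) The top-bottom relation:}
By Eq.~\eqref{select}, an up-type and a down-type quark can both interact in the UV only if they belong to different doublets. Their splitting is then $\frac23g_*^2$, twice that of Eq.~\eqref{EH}. Fixed points of this kind appear in \cite{Alk}. Statement (B) excludes them for every $f_y$ and every neutrino Yukawa matrix.

\emph{2) The role of the neutrinos:}
For $Y_\nu=0$, statement (B) leaves only the fixed point with vanishing Yukawa couplings and the bottom-dominated one of \cite{EGH}. More irrelevant directions than gravitational parameters are therefore possible only with interacting neutrinos.

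\emph{3) Linking the top mass to the seesaw scale:}
In the limit $\delta,z,\ell\to0$, with $U$ of rank one and $N\propto\mathbf 1$, the flow reduces to
\[
(\ln\hat x)'=\tfrac92x+3n-\tfrac53,\qquad (\ln\hat n)'=\tfrac92n+3x-1.
\]
Both right-hand sides increase with both couplings. If two distinct solutions start with $x$ and $n$ ordered in the same way, the ratio of the larger to the smaller $n$ grows. They cannot then both reach $n=\frac29$. In this limit, $y_\nu(\MPl)$ is thus a strictly decreasing function of $y_t(\MPl)$, and each determines the other.

\emph{Conclusions:}
Quark masses and CP violation rule out Eq.~\eqref{EH} as a UV relation, but the hypercharge mechanism behind it survives in Eq.~\eqref{star}. With the same two gravitational parameters, this fixed point accommodates the whole charged-fermion spectrum and the CKM matrix. It has the largest number of irrelevant directions that the data allow, and it bounds the seesaw scale from both sides.

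Statements (A)--(C) are proved for the flow \eqref{flow}. We have not controlled higher-loop terms beyond the Planck scale, treated the Higgs quartic coupling, or shown that the trajectory in (A) is unique away from the limit just discussed. A calculation of $f_y/f_g$ from the gravitational dynamics would test the scenario against the value $3/82$. Evidence that neutrinos are Dirac particles would exclude it.

\end{document}
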